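# Unbounded denominators for the slopes of unit root zeta functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We prove that the $p$-adic Riemann hypothesis for Dwork's unit root zeta functions is false for families of elliptic curves. It fails for a Legendre curve over a rational function field. After a finite base change, it fails for every non-isotrivial family.

Throughout, $p$ is an odd prime and $v$ is the valuation with $v(p)=1$. Let $X$ be a smooth affine curve over a finite field of characteristic $p$, regarded as a scheme over $\mathbf F_p$. Let $\mathcal E/X$ be a family of ordinary elliptic curves, with unit root $\rho(x)$ at the closed point $x$. For an integer $k$, put

$$L(X,\rho^k,T)=\prod_x\frac1{1-\rho(x)^kT^{\deg x}},\qquad D(X,k,T)=\prod_{j\ge0}L(X,\rho^{k-2j},p^jT).$$

The first function is Dwork's unit root zeta function, which is $p$-adic meromorphic. The second is the $L$-function of the $k^{\rm th}$ infinite symmetric power. The *slope* of a reciprocal zero or pole is its valuation.

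After proving the rank one case of Dwork's meromorphy conjecture, Wan formulated a $p$-adic Riemann hypothesis: *the slopes of the $L(X,\rho^k,T)$ have denominators bounded independently of $k$.* He conjectured this for the classical Kloosterman family [14, Conjecture 1.3] and for the universal elliptic curve over a modular curve [15, Conjecture 2.8]. The evidence offered in [14] is an average version, which comes from the excellent lifting of Frobenius. Later work supports these conjectures. Haessig [9] showed that the Kloosterman slopes are integers for $p=2$ and $k$ odd. The ghost conjecture of Bergdall and Pollack [2] determines the slopes of modular forms with very generic reducible residual representation; it was proved for $p\geq 11$ by Liu, Truong, Xiao and Zhao [12].

Our basic example also has an excellent lifting. It is the Legendre curve

$$(1.1)\qquad y^2=x(x-1)(x-t^N),\qquad N=p^4-1.$$

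THEOREM 1.1. *Let $X\subset \mathbf G_m/\mathbf F_p$ be the open set where* (1.1) *is smooth and ordinary. For every $\delta>0$ there are a positive odd integer $k$ and an integer $n$ such that $L(X,\rho^k,T)$ has a reciprocal zero with slope in*

$$\left(n+\tfrac12-\delta,\ n+\tfrac12\right).$$

*The same is true of the classical $L$-functions $L(X,\mathrm{Sym}^kH^1(\mathcal E),T)$. In particular, the slopes have unbounded denominators.*

For the infinite symmetric power, one weight suffices.

THEOREM 1.2. *Let $\mathcal E/X$ be any non-isotrivial family of ordinary elliptic curves. There are a finite separable cover $X'\to X$ and an integer $M$ such that, for every even $k\equiv1\pmod{p^M}$, the slopes of $D(X',k,T)$ accumulate at $1/2$ modulo $\mathbf Z$. Consequently the $p$-adic Riemann hypothesis is false for the pull-back of $\mathcal E$ to $X'$.*

In characteristic $3$, the Kloosterman sum with parameter $t$ is minus the trace of Frobenius of $y^2=x^3+x^2-t$, by Katz and Livné [11]. Thus we obtain:

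COROLLARY 1.3. *For $p=3$, the assertion of* [14, Conjecture 1.3] *becomes false when the Kloosterman family is pulled back to a suitable finite cover of $\mathbf G_m$.*

We do not settle Wan's two conjectures for the original base curves. Our results show that they cannot follow from properties which survive base change, such as the existence of an excellent lifting. We also leave open whether a single $L(X,\rho^k,T)$ can have unbounded denominators, since we do not control the cancellation in $D(X,k,T)/D(X,k-2,pT)$.

The idea is to allow different eigenvalues of Atkin's operator $U$ on different supersingular discs. This replaces the spectrum by a hypersurface $\Sigma$ in a torus, whose intersection with the diagonal gives the usual spectrum. We prove that $\Sigma$ is self-similar. At very large slopes it contains approximate copies of its own pull-backs under all compositions of certain maps

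$$(\Lambda_\xi)_\xi\longmapsto(\Lambda_\xi-B\xi/\Lambda_\xi)_\xi .$$

Here the roots of unity $\xi$ record how the square of Frobenius permutes the supersingular points. Under these compositions the diagonal becomes a curve which can be tangent to the diagonal to arbitrarily high order. For (1.1), a computation with the Cartier operator shows that $\Sigma$ is abnormally close to the diagonal at slope $1/2$. The two facts together force zeros just below that slope.

Several ingredients have antecedents. The local coordinates come from the Gross–Hopkins period map [8]. Explicit factorial matrices for $U$ were found for $p=2$ by Buzzard and Calegari [3]. Our Mellin transform is modelled on the one for the kernel of $\psi$ in a $(\varphi,\Gamma)$-module [5]. The resonances in Section 4 are the analogue of the nested near-Steinberg ranges of [12]. We use no Hecke operators away from $p$.

Section 2 computes $U$ on the supersingular discs. Section 3 converts the eigenvalue problem into an interpolation problem, and Section 4 proves the self-similarity. Section 5 contains the computation modulo $p$. The theorems are proved in Section 6.

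## 2. The operator $U$ on the supersingular discs

We work with (1.1), lifted to the projective $t$-line over $\mathbf Z_p$, and with coefficients in $\mathbf C_p$. Put

$$\lambda=t^N,\qquad r=p+1,\qquad \varpi=(-1)^{(p-1)/2}p.$$

The family is semistable. Let $\omega$ be its Hodge bundle and $\eta=dx/y$. Let

$$H_p(\lambda)=(-1)^{(p-1)/2}\sum_i\binom{(p-1)/2}{i}^2\lambda^i,$$

so that $E=H_p(\lambda)\eta^{p-1}$ lifts the Hasse invariant.

Division by the canonical subgroup gives the excellent lifting $\sigma$ on the region $v(E)<1/r$; see [7], [10]. It lifts from the $\lambda$-line to the $t$-line because $\sigma(\lambda)/\lambda^p$ is a $1$-unit. It is finite of degree $p$ onto its image, and it multiplies $v(E)$ by $p$. Let $V:\sigma^*\omega\to\omega$ be $p^{-1}$ times pull-back by the canonical isogeny. On sections of $\omega^k\otimes\Omega^1$, define

$$U(V(a)\otimes\phi)=a\otimes \mathrm{Tr}_\sigma\,\phi .$$

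To vary the weight we keep the sheaf $\omega\otimes\Omega^1$ and replace $V$ by $V_\mu=(VE/E)^\mu V$, where $\mu\in\mathbf Z_p$. This defines $U=U_\mu$, with right inverse $\mathcal V=V_\mu\otimes p^{-1}\sigma^*$. Let $Y\to X$ be the étale cover obtained by extracting a $(p-1)^{\rm st}$ root of $H_p(\lambda)$.

LEMMA 2.1. *Let $X'$ be finite étale over a dense open subset of $X$. Suppose that $k=1+(p-1)\mu$ is an integer, and that either $\mu\in\mathbf Z$ or $X'\to X$ factors through $Y$. Then $D(X',k,T)$ is entire, and every nonzero eigenvalue of $U_\mu$ on overconvergent sections is one of its reciprocal zeros.*

*Proof.* The lifting $\sigma$ extends to the weakly complete lifting of $X'$. Let $\Delta_k(T)$ be the Fredholm determinant of $U$ on $\omega^k\otimes\Omega^1$ there. Monsky's trace formula [13] and the Kodaira–Spencer isomorphism give

$$L(X',\rho^k,T)=\Delta_k(T)/\Delta_{k-2}(pT).$$

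Hence $\Delta_k(T)=D(X',k,T)$. Pulling back an eigenvector of $U_\mu$ and multiplying it by $E^\mu$ gives an eigenvector of weight $k$. □

The $N^{\rm th}$ roots of unity act on the $t$-line. From now on, all spaces of sections are restricted to the sum of the four characters

$$t^a,\qquad a\equiv a_0,\ pa_0,\ p^2a_0,\ p^3a_0\pmod N,\qquad a_0=p^2+p-1.$$

This summand is stable under $U$ and $\mathcal V$. Let $\mathbf F$ be the corresponding summand of the space of functions on the supersingular points.

Consider the universal formal group over $\mathbf Z_p[[u]]$ with logarithm $\sum l_nZ^{p^n}$, where

$$l_{-1}=0,\qquad l_0=1,\qquad \varpi l_n=u^{p^{n-1}}l_{n-1}+l_{n-2}.$$

The Frobenius of its special fibre has square $\varpi$. By [1, Proposition 2.2], every supersingular Legendre parameter $\lambda_0$ lies in $\mathbf F_{p^2}$, and the $p^2$-Frobenius of its curve is $\varpi$. We may therefore identify all supersingular discs with the disc $|u|<1$, compatibly with Frobenius and in a way that depends only on $\lambda_0$.

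The period functions of [8] are

$$\varphi_0=\lim\varpi^nl_{2n},\qquad \varphi_1=\lim\varpi^{n+1}l_{2n+1},\qquad y=\varphi_1/\varphi_0.$$

Let $f$ be the canonical isogeny. It is congruent to $Z^p$, so the numbers $f'(0)l_n(u)-l_{n-1}(\sigma u)$ are bounded. Passing to the limit gives

$$(2.1)\qquad \sigma^*\varphi_1=f'(0)\varphi_0,\qquad \varpi\,\sigma^*\varphi_0=f'(0)\varphi_1,\qquad \sigma^*y=\varpi/y.$$

Let $C'$ and $C$ be the circles $v(u)=3/(5r)$ and $v(u)=3p/(5r)$, so that $\sigma(C')=C$. Let $\mathcal A$ be the closed annulus between them.

LEMMA 2.2. *On a neighbourhood of $\mathcal A$ there is a coordinate $s$, with $s/u$ a $1$-unit, such that*

$$\varpi/y=s^p(1+w),\qquad w=\varpi/s^r.$$

*Proof.* On $\mathcal A$ we have $v(u^r/\varpi)\ge-2/5$. The recursion for $l_n$ gives $v(\varphi_1/u-1)\ge4/5$ and $v(\varphi_0-1-u^r/\varpi)\geq 3$. Hence $u/y=1+u^r/\varpi+\epsilon_0$ with $v(\epsilon_0)\ge2/5$. For $s=u(1+\epsilon)$, the required equation is

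$$(1+\epsilon)^{-1}+(u^r/\varpi)(1+\epsilon)^p=1+u^r/\varpi+\epsilon_0.$$

It has a solution with $v(\epsilon)\ge2/5$ by the contraction principle. The contraction persists on a slightly larger annulus. □

We have $v(w)=2/5$ on $C'$, while $|w|>1$ on $C$. Thus $y=s/(1+w^{-1})$ is a coordinate on $C$. Put

$$\omega_{\mathcal A}=s\,dZ/\varphi_1,\quad \omega_C=dZ/\varphi_0,\quad E_{\mathcal A}=s\,\omega_{\mathcal A}^{p-1},\quad E_C=y\,\omega_C^{p-1}.$$

By (2.1), on $C'$ we have $V\omega_C=\pm\omega_{\mathcal A}/s$ and $VE_C=(1+w)E_{\mathcal A}$. On $C$ we have $\omega_{\mathcal A}=(1+w^{-1})\omega_C$ and $E_{\mathcal A}=(1+w^{-1})^pE_C$.

Each of $E_{\mathcal A}/E$ and $E_C/E$ is a root of unity times a $1$-unit. Multiply $\omega_{\mathcal A}$ and $\omega_C$ by the $\mu^{\rm th}$ powers of these $1$-units. We obtain bases $\mathbf e_{\mathcal A},\mathbf e_C$ of $\omega$ with

$$(2.2)\qquad V_\mu\mathbf e_C=\pm s^{-1}(1+w)^\mu\mathbf e_{\mathcal A}\ \text{ on }C',\qquad \mathbf e_{\mathcal A}=(1+w^{-1})^{1+p\mu}\mathbf e_C\ \text{ on }C.$$

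Thus $U=U_{\rm loc}\otimes\Phi$ near the supersingular points. Here $U_{\rm loc}$ is given by (2.2) with the plus sign, and $\Phi$ is, up to sign, the operator on $\mathbf F$ induced by Frobenius.

Let $\ell_i(g)$ be the coefficient of $y^{-i}\mathbf e_C\,dy/y$ in the expansion of $g$ on $C$. Put $g_j=s^{-j}\mathbf e_{\mathcal A}\,ds/s$. The trace preserves residues, so

$$(2.3)\qquad \ell_i(U_{\rm loc}g_j)=\varpi^m\binom{i-\mu}{m},\qquad m=\frac{pi+1-j}{r},$$

$$(2.4)\qquad \ell_i(g_j)=\varpi^{-m}\binom{1+p\mu-i}{m},\qquad m=\frac{j-i}{r}.$$

In both formulas the value is zero unless $m$ is a nonnegative integer.

The operator $\Phi^2$ permutes the discs lying over a given $\lambda$-disc, so it acts on local sections by transport. It commutes with $U$ and $\mathcal V$, and its order is prime to $p$. Let $\Xi$ be its set of eigenvalues and put $\mathbb T=(\mathbf C_p^*)^\Xi$. A point $\Lambda\in\mathbb T$ acts on local sections, by $\Lambda_\xi$ on the $\xi$-eigenspace of $\Phi^2$.

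Let $\mathcal M$, $R'$, $R$ be the sections of $\omega\otimes\Omega^1$ on the union of all copies of $\mathcal A$, $C'$, $C$ respectively. Let $G'$ and $G$ be the sections on the affinoids $v(E)\le 3/(5r)$ and $v(E)\le3p/(5r)$, which include the cusps. Then $G'\cap \mathcal M=G$ and $G'+\mathcal M=R'$.

*Definition* 2.3. The set $\Sigma_\mu\subset\mathbb T$ consists of those $\Lambda$ for which there is a nonzero $g\in \mathcal M$ with

$$Ug=\Lambda g\ \text{ on }C,\qquad g\in G'+\mathcal VR\ \text{ on }C'.$$

The set $\Sigma_\mu$ is unchanged if both circles are replaced by their inverse images under a power of $\sigma$. Indeed, $h=g-\mathcal VUg$ is a global section. Hence $g$ extends in one direction by $g=h+\mathcal V\Lambda g$, and in the other by $g=\Lambda^{-1}Ug$.

## 3. The Mellin transform

In Sections 3 and 4 we assume that **$(p-1)\mu$ is an odd integer**. In particular, neither $\mu$ nor $p\mu$ is an integer. We write $(x)_n=\Gamma(x+n)/\Gamma(x)$ for $n\in\mathbf Z$, and $\Gamma_p$ for Morita's gamma function. We also put

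$$\langle a\rangle=1/a!\quad(a\ge0),\qquad \langle a\rangle=(-1)^{a+1}(-a-1)!\quad(a<0).$$

Formulas (2.3) and (2.4) split into $r$ *channels*, indexed by $0\le c\le p$. Put $e=0$ for $c\le1$ and $e=1$ otherwise, and let

$$d=pe+1-c\in[0,p-1],\qquad \theta=e-\mu.$$

Channel $c$ contains the *source indices* $j=rb+c$ and the *target indices* $i=ra+d+e$, where $a,b\in\mathbf Z$. Each integer is a source index in one channel and a target index in one channel.

We identify $w^b$ with the section $w^bg_c$. Then (2.3) and (2.4) become

$$(3.1)\qquad \ell_i(U_{\rm loc}w^b)=\varpi^{pa+d}\binom{ra+d+\theta}{pa+d-b},\qquad \ell_j(w^{b'})=\varpi^b\binom{d-p\theta-rb}{b'-b}.$$

Put $\varrho=p^{(2p-5)/(5p-5)}$, so that $1<\varrho<p$. Let $\mathcal O$ be the space of analytic functions on the circle $|z|=\varrho$, with one component for each channel and with values in $\mathbf F$. Write $\mathcal O=\mathcal O_+\oplus\mathcal O_-$ for its decomposition into nonnegative and negative powers of $z$. Define the Mellin transform $g\mapsto\hat g$ by

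$$\widehat{w^b}=\frac{(pz+d-b+1)_b}{(z+\theta)_{b+1}}.$$

It satisfies

$$(3.2)\qquad (z+\theta+b)\,\widehat{w^b}=(pz+d-b+1)\,\widehat{w^{b-1}}.$$

Call $\nu\in\mathbf Q\cap\mathbf Z_p$ *admissible* if none of the three numbers

$$(3.3)\qquad 2\nu-\mu,\qquad r\nu-\mu,\qquad r\nu-p\mu$$

is an integer. Every integer is admissible. For admissible $\nu$, attach to the target index $i$ and the source index $j$ the points

$$z_i=\nu+a,\qquad z_j'=-\theta-\nu-b$$

in their respective channels, and the weights

$$\alpha_i(\nu)=\frac{(-1)^{a+d+1}\,\varpi^{pa+d}\,p^{-a}\,\langle a\rangle\,(r\nu-\mu)_{i+1}}{\Gamma_p(p(\nu+a)+d+1)\,(2\nu-\mu)_{a+e}},$$

$$\beta_j(\nu)=\pm\frac{(-1)^{b+c-1}\,\varpi^{-b}\,p^{-b-e}\,\langle b\rangle\,\Gamma_p(-p\mu)\,(r\nu-p\mu)_{j-1}}{\Gamma_p(p(\theta+\nu+b)-d)\,(2\nu-\mu)_{b+e}}.$$

The sign in $\beta_j$ is $+$ for $j\ge0$ and $-$ for $j<0$. Put $D_i(\nu)=\alpha_i(\nu)\beta_i(\nu)$ and $\kappa=(p-1)/r$.

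A nonzero rational number has valuation at most logarithmic in its height. Hence, with errors $O(\log(2+|i|))$,

$$(3.4)\qquad v(\alpha_i)\approx pi/r,\qquad v(\beta_i)\approx-i/r,\qquad v(D_i)\approx\kappa i.$$

We allow simple poles at $z_i$ for $i<0$ and at $z'_j$ for $j\ge0$. We write $[\phi]_z$ for the residue of $\phi$ at an allowed pole, and for its value at any other point.

LEMMA 3.1. (i) *The Mellin transform induces an isomorphism $R'/\mathcal VR\to\mathcal O$.*

(ii) *The map*

$$g\longmapsto\bigl(\text{the $\mathcal O_+$-part of }\hat g,\ \ (\ell_i(Ug))_{i<0},\ \ (\ell_j(g))_{j\ge0}\bigr)$$

*is an isomorphism from $\mathcal M$ onto the product of $\mathcal O_+$ with the two halves of $R$.*

(iii) *Take $\nu=0$. For $g\in \mathcal M$, the function $\hat g$ is its $\mathcal O_+$-part plus a convergent sum of simple fractions at the allowed poles, and*

$$\ell_i(U_{\rm loc}g)=\alpha_i(0)[\hat g]_{z_i},\qquad [\hat g]_{z_j'}=\beta_j(0)\,\ell_j(g).$$

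*Proof.* On $|z|=\varrho$, the ratio $\widehat{w^b}/\widehat{w^{b-1}}$ is a $1$-unit times $p$ if $b\equiv d+1\pmod p$. Otherwise it is a $1$-unit times a unit multiple of $1/z$. Since $p\varrho^{p-1}=p^{2p/5}$, giving $w^b$ the norm of $\widehat{w^b}$ defines an equivalent norm on $R'$. This norm decreases strictly with $b$.

In this norm, (3.1) shows that the leading term of $g\mapsto\ell_i(U_{\rm loc}g)$ is the coefficient of $w^{pa+d}$. As $b$ runs over the integers not congruent to $d$, the leading monomials of $\widehat{w^b}$ run once over all powers of $z$. The nonnegative powers correspond to $b<0$. Hence $g\mapsto(Ug,\hat g)$ is an isomorphism $R'\to R\times\mathcal O$.

The same argument identifies the closed span of the $w^b$ with $b<0$ with the first two factors in (ii). On the closed span of the $w^b$ with $b\ge0$, the map $(\ell_j)_{j\ge0}$ is a contracting perturbation of a diagonal isomorphism, because $|w|>1$ on $C$. These $\ell_j$ vanish on the first span. This proves (ii).

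For (i), it remains to show that the transform kills $\mathcal VR$. By (2.2), the image under $\mathcal V$ of the basis element with index $i$ is a multiple of $(w-p)f$, where

$$f=w^{pa+d}(1+w)^{-(ra+d+\theta+1)}.$$

By (3.2), the product $z\cdot\widehat{(w-p)f}$ is the transform of

$$d\,f-w(1+w)f'-(\theta+1)wf=a(w-p)f.$$

Since $z-a$ is invertible on the circle, $\widehat{(w-p)f}=0$.

For (iii), first take $g=w^b$. The poles of $\hat g$ in $|z|\le\varrho$ are simple and allowed. The two functionals in (3.1) satisfy the recursion (3.2) at $z=a$ and $z=-\theta-b$ respectively. Thus they are proportional to the corresponding brackets. Evaluating on $w^{pa+d}$ and $w^b$ gives the constants

$$\varpi^{n}(a+\theta)_{n+1}\langle n\rangle\quad(n=pa+d),\qquad \pm\varpi^{-b}\langle b\rangle(p\theta+pb-d)_b.$$

The first has an extra factor $p$ when $a<0$, and the second has the sign specified above. Removing the multiples of $p$ from $n!$ and from $(p\theta-d)_{pb}$ turns these constants into $\alpha_i(0)$ and $\beta_j(0)$.

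For general $g\in\mathcal M$, the residues decay exponentially, by (3.4) and the inequalities $1<3p/5<p$. The formulas therefore extend by continuity. □

For an integer $n\ge0$, let $Q_n\in\mathcal O$ be the multiplier

$$Q_n=\frac{(z-n+1)_n}{(z+\theta)_n}.$$

It is a $1$-unit, and $Q_{n+p^m}\equiv Q_n\pmod{p^m}$. So $Q_\nu$ is defined by continuity for $\nu\in\mathbf Z_p$. Let $G_0$ be the kernel of $U$ on $G'$.

Diagonalize $\Phi$. On its $\zeta$-eigenspace, put $x=\Lambda_{\zeta^2}/\zeta$. For admissible $\nu$, consider the following linear system $\mathcal S_\nu(\Lambda)$. The unknowns are $h\in G_0$, $\phi_+\in\mathcal O_+$, and a sequence $(f_i)_{i\in\mathbf Z}$ in $\mathbf F$ with $p^{\kappa|i|/2}|f_i|\to0$. Set

$$\phi=\phi_++\sum_{i\ge0}\frac{f_i}{z-z_i'}+\sum_{i<0}\frac{f_i}{z-z_i},$$

each fraction being placed in the channel of its pole. The equations are

$$(3.5)\qquad \hat h=Q_\nu\phi,\qquad f_i=\frac{D_i(\nu)}{x}\,\phi(z_i)\ \ (i\ge0),\qquad f_i=\frac{x}{D_i(\nu)}\,\phi(z_i')\ \ (i<0).$$

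Let $\Sigma(\nu)$ be the set of $\Lambda$ for which there is a nonzero solution.

LEMMA 3.2. *For every integer $n\geq0$ we have $\Sigma_\mu=\gamma(n)\,\Sigma(n)$, where*

$$\gamma(n)=p^{(p-3)n}\,\frac{(-\mu)_{rn}\,(-p\mu)_{rn}}{(-\mu)_{2n}^2}\in\mathbf Q^*.$$

*Moreover, $v(\gamma(n))=(p-1)n+O(\log (n+2))$.*

*Proof.* For $n=0$ this is Lemma 3.1. Indeed, by (3.4) the residues of any solution decay like $p^{-\kappa|i|}$ up to a polynomial factor, so they come from an element of $\mathcal M$.

In general, write $\hat g=Q_n\phi$. This moves the boundary between the two kinds of poles from the index $0$ to the index $rn$. The leading Laurent coefficient of $Q_n$ at $z=a$, and that of $Q_n^{-1}$ at $z=-\theta-b$, are respectively

$$\frac{\langle a-n\rangle}{\langle a\rangle\,(a+\theta)_n},\qquad \pm\frac{\langle b-n\rangle}{\langle b\rangle\,(b+\theta)_n}.$$

The minus sign occurs exactly for $0\le b<n$. Multiplication by these coefficients changes $\alpha_{i+rn}(0)$ and $\beta_{j+rn}(0)$ into

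$$(-\varpi^p/p)^n\frac{(-\mu)_{rn}}{(-\mu)_{2n}}\,\alpha_i(n),\qquad (-\varpi p)^{-n}\frac{(-p\mu)_{rn}}{(-\mu)_{2n}}\,\beta_j(n).$$

The product of the two prefactors is $\gamma(n)$. □

LEMMA 3.3. *The operator defined by $\mathcal S_\nu(\Lambda)$ is Fredholm of index zero.*

*Proof.* The valuations of the differences between evaluation points and poles grow at most logarithmically. By (3.4), the right sides of the last two equations in (3.5) are therefore compact operators. So it suffices to treat the map

$$P_\nu:(h,\phi_+)\longmapsto\hat h-Q_\nu\phi_+.$$

The $\mathcal O_+$-part of $\hat h$ depends only on the negative powers of $w$ in $h$. Since $h$ extends across $C'$ towards the ordinary locus, this part is a compact function of $h$. Also $\mathcal O=\mathcal O_-\oplus Q_\nu\mathcal O_+$. Thus $P_\nu$ is Fredholm of index zero if $P_0$ is.

Consider the operator

$$G_0\times \mathcal M\longrightarrow\mathcal O\times R,\qquad (h,g)\longmapsto(\hat h-\hat g,\ Ug-g).$$

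The maps $(\ell_i(Ug))_{i\ge0}$ and $(\ell_j(g))_{j<0}$ are compact on $\mathcal M$. By Lemma 3.1(ii), the displayed operator is, modulo compact operators, triangular with diagonal blocks $P_0$ and isomorphisms.

On the other hand, by Lemma 3.1(i) it is equivalent to

$$\mathcal M\longrightarrow R'/(G'+\mathcal VR)\times R.$$

On $G$ this restricts to $U-1:G\to G$. On $\mathcal M/G=R'/G'$ it induces the isomorphism $g\mapsto(g,Ug)$ plus a multiple of the compact restriction map to $R/G$. Both operators are Fredholm of index zero. □

## 4. The folding theorem

For $B\in\{\varpi,4\varpi\}$, define

$$j_B(\Lambda)=(\Lambda_\xi-B\xi/\Lambda_\xi)_{\xi\in\Xi}.$$

On each eigenspace of $\Phi$, this is the substitution $x\mapsto x-B/x$.

THEOREM 4.1. *Let $\nu$ be admissible, and let $\tau\mapsto\Lambda(\tau)$ be an analytic map from a disc around $\tau_0$ to $\mathbb T$.*

(i) *Suppose that $\tau_0$ is an isolated point of $\{\tau:\Lambda(\tau)\in\Sigma(\nu)\}$. Then there are arbitrarily large integers $n$ and points $\tau_1$ arbitrarily close to $\tau_0$ with $\Lambda(\tau_1)\in\Sigma(n)$.*

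(ii) *Suppose that $\tau_0$ is an isolated point of $\{\tau:j_B(\Lambda(\tau))\in\Sigma(\nu)\}$. Then there are admissible $\nu'$ and isolated points $\tau_1$ of $\{\tau:\Lambda(\tau)\in\Sigma(\nu')\}$ arbitrarily close to $\tau_0$.*

We shall use the following form of Hurwitz's theorem. Suppose analytic families of operators converge uniformly in norm to a family which is Fredholm of index zero. Suppose the limit has nonzero kernel at $\tau_0$, but not at nearby points. Then the approximating families have nonzero kernels at isolated points tending to $\tau_0$. To see this, split off an invertible block of finite codimension on a small disc. The determinants of the remaining square matrices converge to a nonzero analytic function vanishing at $\tau_0$.

Below, $m\to\infty$, and the implied constants do not depend on $m$.

*Proof of* (i). Take $n\equiv\nu\pmod{p^m}$ with $p^m\le n<2p^m$. Let $A$ be one of the numbers (3.3) for $\nu$, and let $A'$ be the corresponding number for $n$. We claim that

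$$(4.1)\qquad v(A'+l)=O(\log(2+|l|))\qquad(l\in\mathbf Z).$$

If $v(A+l)<m$, then $v(A'+l)=v(A+l)$ and the claim holds. Otherwise $|l|\gg p^m$, and $(p-1)(A'+l)$ is a nonzero integer of size $O(|l|)$.

Thus (3.4) and the bounds for the kernels in (3.5) hold uniformly in $m$. All entries converge, so $\mathcal S_n$ converges to $\mathcal S_\nu$ in norm. □

For (ii), we make each $z_i$ nearly collide with one of the $z'_j$. Choose

$$\ell\equiv\mu-2\nu\pmod{p^m},\qquad p^m\le\ell<2p^m,$$

and put

$$J=1+r\ell,\qquad \nu_0=\frac{\mu-\ell}2,\qquad S=\frac{\Gamma_p(-p\mu)\,(r\nu_0-\mu)_J}{p^{\ell}\,(\ell!)^2}.$$

Because $(p-1)\mu$ is odd, both $r\nu_0-\mu$ and $r\nu_0-p\mu$ lie in $\frac12+\mathbf Z$. Since $J$ is odd, we can choose $\epsilon\in\mathbf Q^*$ such that

$$(4.2)\qquad \varpi^{J-2\ell}S^2/\epsilon^2\equiv B\pmod{p^m}.$$

Fix a prime $q\nmid 2pr$. We take $\epsilon=p^{v(\epsilon)}k_0/q$, where $k_0=O(p^m)$ is an integer prime to $pq$. From (4.2),

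$$(4.3)\qquad v(\epsilon)=\kappa J/2+O(m).$$

Put $\nu'=\nu_0+\epsilon/2$. It is admissible, and $\nu'\to\nu$. For the points attached to $\nu'$,

$$z_i-z'_{J-i}=\epsilon\qquad(i\in\mathbf Z).$$

The bound (4.1) holds for $\nu'$, except for the single number $2\nu'-\mu+\ell=\epsilon$. As before, we may assume $|l|\gg p^m$. Then $A'+l$ is congruent modulo $\epsilon$ to a nonzero element of $\frac12\mathbf Z$ of size $O(|l|)$. Either the two have the same valuation, or $|l|\gg p^{v(\epsilon)}$. In the latter case $2q(A'+l)$ is a nonzero integer of size $O(l^2)$.

Write $D_i=D_i(\nu')$. We obtain, uniformly in $m$,

$$(4.4)\qquad v(D_i)=\kappa i+O(\log(2+|i|))-\begin{cases}0,&i\le J,\\2v(\epsilon),&i>J.\end{cases}$$

LEMMA 4.2. *Uniformly in the indicated ranges,*

$$D_iD_{J-i}/\epsilon^2\longrightarrow B\quad(0\le i\le J),\qquad D_iD_{J-i}\longrightarrow-B\quad(-J\le i<0).$$

*Proof.* Let $-J\le i\le 2J$ and $j=J-i$. The target index $i$ and the source index $j$ lie in the same channel, and $a+b+e=\ell$. In $\alpha_i(\nu')\beta_j(\nu')$ we may replace $\nu'$ by $\nu_0$, except in a linear factor equal to $\epsilon$. The relative error has valuation at least $v(\epsilon)-O(m)$.

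By the reflection formula, the two values of $\Gamma_p$ in the denominators have product $(-1)^{d+1}$. Reversing the order of the factors gives

$$(r\nu_0-\mu)_{i+1}\,(r\nu_0-p\mu)_{j-1}=(-1)^{j-1}(r\nu_0-\mu)_J.$$

If $b\ge0$, then $\langle b\rangle/(-\ell+\epsilon)_{a+e}\sim(-1)^{a+e}/\ell!$. If $b<0$, there is an extra factor $-1/\epsilon$. The same holds with $a$ and $b$ interchanged. Therefore

$$\alpha_i\beta_j\sim\varpi^{i-\ell}S\times\begin{cases}1,&i,j\ge0,\\-1/\epsilon,&i<0,\\1/\epsilon,&j<0.\end{cases}$$

Multiply by the same formula with $i$ and $j$ interchanged, and apply (4.2). □

*Proof of Theorem* 4.1(ii). Shrink the disc so that every $x$ and every $x-B/x$ is bounded away from zero on it.

For $i<J/2$, write $f_i^*=f_{J-i}$. We give $f_i$ and $f_i^*$ the same weight $p^{\kappa|i|/2}$. For fixed $m$ this is an equivalent norm on the original unknowns. For $i>J/2$, we now let $f_i,f_i^*$ denote dummy unknowns with the equations $f_i=f_i^*=0$. In this way all the systems act on one Banach space.

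For $0\le i<J/2$, separate the colliding poles from the rest. Writing $\phi^\circ$ for $\phi$ with the colliding fraction omitted, the two equations are

$$f_i=\frac{D_i}x\Bigl(\phi^\circ(z_i)+\frac{f_i^*}\epsilon\Bigr),\qquad f_i^*=\frac{D_{J-i}}x\Bigl(\phi^\circ(z_{J-i})+\frac{f_i}\epsilon\Bigr).$$

By Lemma 4.2, the determinant of this pair tends uniformly to $1-B/x^2$. Solve for $f_i$ and $f_i^*$. The coefficient of $\phi^\circ(z_i)$ in $f_i$ is

$$\frac{D_i}{x-D_iD_{J-i}/(\epsilon^2x)}.$$

The other three coefficients have valuation at least $\kappa J/2-O(m)$, by (4.3) and (4.4). They tend to zero even after multiplication by the weight, which is at most $p^{\kappa J/4}$.

For $i<0$, the equations are

$$f_i=\frac{x}{D_i}\,\phi(z_i'),\qquad f_i^*=\frac{D_{J-i}}x\,\phi(z_{J-i}).$$

By (4.3), (4.4) and Lemma 4.2, both coefficients have valuation at least $\kappa|i|-O(\log(2+|i|))$.

Now consider a remaining difference between an evaluation point and a pole, in the row labelled $i$ and the column labelled $i'$. Its valuation is $O(\log(2+|i|+|i'|))$. If $|i|+|i'|\ge J$, this follows directly from (4.1). Otherwise, replace each point with index above $J/2$ by its partner at distance $|\epsilon|$, and apply (4.1). The only coincidences after this replacement are the collisions already removed.

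These bounds and the convergence of the entries show that the systems converge in norm, uniformly in $\tau$. In the limit, $f_i$ and $f_i^*$ are residues at the same pole for $i<0$. With the points attached to $\nu$, the limiting equations are $\hat h=Q_\nu\phi$ and

$$f_i=\frac{D_i(\nu)}{x-B/x}\,\phi(z_i),\qquad f_i^*=0\qquad(i\ge0),$$

$$f_i=\frac{x}{D_i(\nu)}\,\phi(z_i'),\qquad f_i^*=\frac{-B/x}{D_i(\nu)}\,\phi(z_i')\qquad(i<0).$$

In terms of the sums $f_i+f_i^*$, this is $\mathcal S_\nu(j_B(\Lambda))$, together with equations which determine the $f_i^*$. Lemma 3.3 and Hurwitz's theorem finish the proof. □

## 5. The determinant at slope one half

In this section $\mu\in\mathbf Z_p$ is arbitrary. We move the circles close to the ordinary locus, as allowed after Definition 2.3, and retain the notation $G$ and $R$.

Let $R_0\subset R$ consist of the sections holomorphic on the supersingular discs. Let $\mathfrak m^n\subset R_0$ consist of those divisible by $H_p(\lambda)^n$. By partial fractions, $G+R_0=R$.

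The space $G\cap R_0$ of global holomorphic sections has the basis $t^a\eta\,dt/t$, with $a$ among our four characters and $0<a<N/2$. These values of $a$ are

$$a_0=p^2+p-1,\qquad a_1=p^3+p^2-p,\qquad a_2=p^3-p^2+1.$$

Here $a_n\equiv p^na_0\pmod N$. The fourth value, $p^4-p^3+p$, exceeds $N/2$. Denote the three sections by $h_0,h_1,h_2$. None of them vanishes at a supersingular point. We can therefore choose an integral decomposition

$$R=G\oplus W\oplus\mathfrak m^2$$

with $W\subset R_0$ of finite dimension. Define a compact operator on $R$ by

$$K_\Lambda(h+g+f)=\Lambda^{-1}Uh+(g-\Lambda^{-1}g+\mathcal Vg)+\mathcal V\Lambda f,$$

where $h\in G$, $g\in W$ and $f\in\mathfrak m^2$. Put $F_\mu(\Lambda)=\det(1-K_\Lambda)$.

The function $F_\mu$ is analytic on $\mathbb T$ and continuous in $\mu$. In the bases given by partial fractions and powers of $\lambda-\lambda_0$, the matrix of $K_\Lambda$ is integral. So $F_\mu$ has integral Laurent coefficients.

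If $g'=h-\mathcal V(g+\Lambda f)$, then

$$(1-K_\Lambda)(h+g+f)=g'-\Lambda^{-1}Ug'.$$

Thus **$\Sigma_\mu$ is the zero set of $F_\mu$**. For a scalar $x$, the operator $K_x$ preserves $G$, and

$$(5.1)\qquad F_\mu(x,\ldots,x)=x^{-\dim W}\det(1-x^{-1}U\mid G)\,\det(1-x\mathcal V\mid R/G).$$

The last factor has no zeros with $|x|<1$. Hence a scalar in $\Sigma_\mu$ of positive valuation is an eigenvalue of $U_\mu$.

Write $\|F_\mu\|$ for the Gauss norm on the torus $|\Lambda_\xi|=p^{-1/2}$. Write $\|F_\mu\|_{\rm diag}$ for the Gauss norm of (5.1) on the circle $|x|=p^{-1/2}$.

THEOREM 5.1. *If $\mu$ is sufficiently close to $0$, then $\|F_\mu\|>\|F_\mu\|_{\rm diag}$.*

By continuity we may assume $\mu=0$. We write $F=F_0$.

LEMMA 5.2. *The function $F(x,\ldots,x)$ has no zeros with $0<v(x)<1/2$.*

*Proof.* By (5.1) and Lemma 2.1, such a zero is a reciprocal zero of $D(X,1,T)$. The factors with $j\ge2$ contribute only slopes at least $2$. The factors with $j=0,1$ give $L(X,H^1(\mathcal E),T)$. This is the Hasse–Weil $L$-function of (1.1), multiplied by local factors of slopes $0$ and $1/2$.

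Over $\mathbf F_{p^4}(t)$, the reciprocal zeros of the Hasse–Weil $L$-function are, up to sign, squares of Jacobi sums [6, Theorem 3.2.1]. These sums lie in the $N^{\rm th}$ cyclotomic field, where $p$ is unramified. So the slopes over $\mathbf F_p$ lie in $\frac12\mathbf Z$. □

LEMMA 5.3. *The reduction $\bar F$ is a Laurent polynomial which does not vanish identically on the diagonal. Its homogeneous part of lowest degree does vanish on the diagonal.*

*Proof.* The first assertion follows from integrality and (5.1). For the rest of the proof we work over $\bar{\mathbf F}_p$, so that $R$ is a space of Laurent series at the supersingular points. We have

$$U(\eta\otimes\phi)=\eta\otimes\mathcal C(H_p(\lambda)\phi),$$

where $\mathcal C$ is the linear Cartier operator. Under the Kodaira–Spencer isomorphism, $\mathcal V$ is the Frobenius of $\omega^3$ divided by $E^3$. Thus $UR_0\subset R_0$ and $\mathcal V\mathfrak m^n\subset\mathfrak m^{pn-3}$.

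The operator $U$ lowers large pole orders, and $\mathcal V$ raises the order of vanishing on $\mathfrak m^2$. Hence $K_\Lambda$ is block triangular, with one finite block and two strictly triangular blocks. It follows that $\bar F(\Lambda)=0$ whenever $Ug=\Lambda g$ has a nonzero solution in $G+\mathcal VR$.

Put $\mathcal H=(G+\mathcal VR)\cap R_0$. The operator $U$ induces an isomorphism

$$\mathcal H/(G\cap R_0)\longrightarrow R_0/(G\cap R_0),$$

since both sides are identified with $R/G$ by $U$ and by inclusion respectively. So $U:\mathcal H\to R_0$ has the same kernel and cokernel as $U$ on $G\cap R_0$.

Since $N\equiv-1\pmod p$, the only term of $H_p$ which contributes to $U(t^a\eta\,dt/t)$ is that of degree $a\bmod p$. For $a_2,a_1,a_0$ these degrees are $1,0,p-1$. Consequently,

$$Uh_2\in\bar{\mathbf F}_p^*\,h_1,\qquad Uh_1\in\bar{\mathbf F}_p^*\,h_0,\qquad Uh_0=0.$$

The kernel is therefore spanned by $h_0$. The cokernel is given by a functional $\psi$ on $R_0$ with $\psi(h_2)\ne0$ and $\psi(h_0)=0$. Moreover $\psi(\mathfrak m)=0$, since $f\in\mathfrak m$ implies $\mathcal Vf\in\mathcal H$ and $f=U\mathcal Vf$.

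Let $P(\Lambda)$ be the determinant of

$$U-\Lambda:\ \mathcal H/\mathcal V\mathfrak m^2\longrightarrow R_0/\mathfrak m^2.$$

These spaces have the same finite dimension. Since $1-\Lambda\mathcal V$ is invertible on $\mathfrak m^2$, every zero of $P$ in the torus is a zero of $\bar F$. We have $P(0)=0$, and the linear part of $P$ is a nonzero multiple of $\psi(\Lambda h_0)$. This linear form vanishes on scalars. We claim that it is not identically zero.

At a supersingular point $t_0$ over $\lambda_0$, the value of $h_0$ is $t_0^{a_0}$ times a nonzero quantity depending only on $\lambda_0$. We have $t_0^{p^4}=t_0\lambda_0$, $\lambda_0\in\mathbf F_{p^2}$ and $a_0\equiv p\pmod{p^2-1}$. So the value of $\Phi^{-2-4n}h_0$ at $t_0$ is the same quantity times

$$t_0^{a_2}\,\lambda_0^{n'}\,\lambda_0^{pn},\qquad n'=(p^2a_0-a_2)/N.$$

The numbers $\lambda_0^p$ are distinct. By Vandermonde's determinant, these vectors span the entire $t^{a_2}$-component of $R_0/\mathfrak m$ as $n$ varies. That component contains $h_2$, which proves the claim.

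Thus $P$ has an irreducible factor whose lowest part is a nonzero linear form vanishing on the diagonal. This factor is not a monomial, so it divides $\bar F$. Lowest homogeneous parts are multiplicative, and the lemma follows. □

*Proof of Theorem* 5.1. Let $n_0$ be the lowest total degree in $\bar F$, and let $n_1$ be the order of $\bar F(x,\ldots,x)$ at $x=0$. Lemma 5.3 gives $n_1>n_0$. Some monomial of degree $n_0$ in $F$ has unit coefficient, so $\|F\|\ge p^{-n_0/2}$. Lemma 5.2 gives $\|F\|_{\rm diag}=p^{-n_1/2}$. □

## 6. Proofs of the main theorems

Fix $\mu$ close enough to $0$ for Theorem 5.1 to hold, with $(p-1)\mu$ odd. Put $x=\sqrt\varpi\,\tau$. In this coordinate, $j_\varpi$ and $j_{4\varpi}$ act on the $\xi$-component by $\tau-\xi/\tau$ and $\tau-4\xi/\tau$.

A finite composition $g$ of these maps has components

$$g_\xi(\tau)=\tau\,A(\xi/\tau^2),\qquad A(Z)\in1+Z\,\mathbf Z[[Z]].$$

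The series $\tau A(\tau^{-2})$ with $A\in1+Z\,\mathbf Z_p[[Z]]$ form a profinite group $\mathcal N(\mathbf Z_p)$ under composition. It is a form of the Nottingham group [4]. The closure $\mathcal G$ of the set of our compositions is a closed subsemigroup, hence a subgroup.

LEMMA 6.1. *Let $\Theta$ be a nonzero Laurent polynomial over $\bar{\mathbf F}_p$ in variables indexed by $\Xi$. There are compositions $g$ arbitrarily close to the identity in $\mathcal N(\mathbf Z_p)$ such that $\Theta((\bar g_\xi)_\xi)\ne0$.*

*Proof.* Suppose first that $p\ge5$. Say that $\tau+c\,\tau^{1-2n}+\cdots$ has depth $n$ if $c\ne0$ modulo $p$. The map $\tau-1/\tau$ has depth $1$. Its fourth iterate is $\tau-4/\tau-6/\tau^3+\cdots$, which differs from $\tau-4/\tau$ by an element of depth $2$.

The commutator of elements of depths $i$ and $j$ has depth $i+j$ when $i\not\equiv j\pmod p$. Using $j=1$ or $2$, we obtain every depth. Hence $\mathcal G$ maps onto $\mathcal N(\mathbf F_p)$. Any open subgroup of $\mathcal G$ then maps onto an open subgroup. Its image thus contains every $A\equiv1\pmod{Z^n}$, for some $n$.

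Let $o$ be the order of $\Phi^2$, and write

$$A=1+Z^n\sum_{0\le i<o}Z^iA_i(Z^o).$$

The elements of $\Xi$ are distinct modulo $p$. So $(A_i)\mapsto(A(\xi Z))_\xi$ is a surjective affine map over $\bar{\mathbf F}_p((Z))$. Each $A_i$ ranges over an infinite set, so the resulting tuples are Zariski dense. One of them satisfies $\Theta\ne0$. This is an open condition, so it also holds for a nearby finite composition.

Now let $p=3$. The only supersingular parameter is $\lambda_0=-1$, and our four characters have odd exponents. So $\Phi^4=-1$ and $\Xi=\{\xi,-\xi\}$ with $\xi^2=-1$. Let $g$ be the $n!$-th iterate of $j_\varpi$, which tends to the identity as $n\to\infty$.

The rational functions $\bar g_\xi$ and $\bar g_{-\xi}$ are different. Indeed, $\sqrt\xi$ is a pole of the first, whereas $\tau+\xi/\tau$ interchanges $\pm\sqrt\xi$. Write $\Theta$ as a power of the difference of its two variables times a factor which is nonzero on the diagonal. For large $n$, neither factor vanishes on $(\bar g_\xi,\bar g_{-\xi})$. □

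THEOREM 6.2. *For every $\delta>0$, the operator $U_\mu$ has an eigenvalue with valuation in $(n+\frac12-\delta,\ n+\frac12)$ for some integer $n$.*

*Proof.* Let $\Theta$ be the reduction of $F_\mu(\sqrt\varpi\,\Lambda)$ after scaling its Gauss norm to $1$. Choose $1<\varrho_1<\varrho_2<p^\delta$ such that

$$f_0(\tau)=F_\mu(\sqrt\varpi\,\tau,\ldots,\sqrt\varpi\,\tau)$$

has no zeros in $1<|\tau|\le\varrho_2$. Take $g$ as in Lemma 6.1, and put

$$f(\tau)=F_\mu\bigl((\sqrt\varpi\,g_\xi(\tau))_\xi\bigr).$$

This function is analytic on $|\tau|>1$. Its Gauss norm at radius $1$ is $\|F_\mu\|$, by the choice of $g$. The Gauss norm of $f_0$ at radius $1$ is strictly smaller, by Theorem 5.1.

On $\varrho_1\le|\tau|\le\varrho_2$, the quotients $g_\xi(\tau)/\tau$ tend uniformly to $1$ as $g$ tends to the identity. We may therefore assume that $f$ and $f_0$ have the same Gauss norms at all these radii.

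If $f$ had no zeros in $1<|\tau|\le\varrho_2$, both logarithmic norms would be affine functions of the logarithm of the radius. They would then agree at radius $1$, a contradiction. So $f$ has an isolated zero $\tau_0$ with $1<|\tau_0|<p^\delta$.

Write $g=j_{B_1}\circ\cdots\circ j_{B_l}$, and recall that $\Sigma_\mu=\Sigma(0)$. Apply Theorem 4.1(ii) to remove $j_{B_1}$, then $j_{B_2}$, and so on. All intermediate points lie in $\mathbb T$, because $|\tau_0|>1$. Finally apply Theorem 4.1(i).

We obtain a large integer $n_0$ and a scalar $x\in\Sigma(n_0)$ with $\frac12-\delta<v(x)<\frac12$. By Lemma 3.2, the scalar $\gamma(n_0)x$ lies in $\Sigma_\mu$ and has positive valuation. By (5.1) it is an eigenvalue of $U_\mu$. Since $v(\gamma(n_0))\in\mathbf Z$, the theorem is proved. □

*Proof of Theorem* 1.1. The Fredholm determinant of $U_\mu$ is continuous in $\mu$. So the conclusion of Theorem 6.2, for a given $\delta$ and with the same $n$, holds for all integers $\mu'$ close enough to $\mu$. Take $\mu'$ positive and large, and put $k=1+(p-1)\mu'$. This $k$ is odd.

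By Lemma 2.1, $D(X,k,T)$ has a reciprocal zero with slope in $(n+\frac12-\delta,\ n+\frac12)$. It is a reciprocal zero of some factor $L(X,\rho^{k-2j},p^jT)$ with $j\le n$. For large $k$ we have $k-2j>0$, and this proves the first assertion.

The product of the factors with $0\le j\le k$ is $L(X,\mathrm{Sym}^kH^1(\mathcal E),T)$. The remaining factors have only slopes at least $k+1$. This proves the second assertion.

Finally, a rational number in $(n+\frac12-\delta,\ n+\frac12)$ has denominator greater than $1/(2\delta)$. □

*Proof of Theorem* 1.2. After a separable extension of the function field, $\mathcal E$ is an iterated Frobenius pull-back of a curve whose $j$-invariant is not a $p^{\rm th}$ power. Isogenous curves have the same unit roots, so we may replace $\mathcal E$ by that curve.

After a further finite separable extension, it is the pull-back of (1.1) along a separable map to $Y$. Let $X'$ be the normalization of the original base in this extension. Removing finitely many points from $X'$ changes $D(X',k,T)$ only by factors with integer slopes. We may thus assume that $X'$ is finite étale over a dense open subset of $Y$.

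Let $k$ be even and put $\mu=(k-1)/(p-1)$. Then $(p-1)\mu$ is odd. If $k\equiv1\pmod{p^M}$ with $M$ large, then $\mu$ is close enough to $0$ for Theorem 6.2 to apply. By Lemma 2.1, the slopes of $D(X',k,T)$ accumulate at $1/2$ modulo $\mathbf Z$. Each of them differs by an integer from a slope of some $L(X',\rho^{k-2j},T)$. The proof is complete. □
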